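# A short proof of the regularity of the fundamental solution of contact Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Hu and Wang proved sensitivity relations, semiconcavity, short-time convexity and $C^{1,1}$ regularity for the fundamental solution $h(t,x,y,u)$ of Herglotz' variational problem. We obtain all of these by differentiating one scalar ODE twice. The second variation shows that, up to a fixed quadratic form, the Hessian of $h$ lies for short times between two multiples of the Hessian of $|y-x|^2/2t$. The proof uses no Hamiltonian flow, no inverse function theorem and no stability estimate for minimizers. It also gives sharper estimates.

## 1. Introduction

### Setting

Let $L=L(x,v,u)\in C^2(\mathbb R^n\times\mathbb R^n\times\mathbb R)$ satisfy the following conditions.

- **(L1)** $L_{vv}$ is positive definite.
- **(L2)** $\theta_0(|v|)-c_0\le L(x,v,0)\le\bar\theta_0(|v|)+c_1$, with $\theta_0,\bar\theta_0\ge0$ superlinear and $c_0,c_1\ge0$.
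- **(L3)** $|L_u|\le K$.

Let $H(x,p,u)$ be the Legendre transform of $L$ in $v$. This is the setting of [CHW]. There $L$ is strictly convex in $v$ and $H$ is taken to be $C^2$, which amounts to (L1); see [CCS, §2.1].

For a curve $\xi:[0,t]\to\mathbb R^n$, let $u_\xi$ solve $\dot u_\xi=L(\xi,\dot\xi,u_\xi)$ with $u_\xi(0)=u$. The *fundamental solution* is
$$h(t,x,y,u)=\inf\{u_\xi(t)-u:\ \xi(0)=x,\ \xi(t)=y\},\qquad t>0.$$
The infimum is over absolutely continuous curves for which $u_\xi$ exists.

Besides elementary ODE theory, we quote two background results, both also used in [CHW].

- **(T)** The infimum is attained, and every minimizer is $C^2$ [CCWY, CCJWY].
- **(S)** A function that is both semiconcave and semiconvex, with linear modulus, on an open convex set is $C^{1,1}$ there [CS, Corollary 3.3.8].

### Previous work

When $L$ does not depend on $u$, there are two established approaches to short-time regularity.

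Bernard [B] assumes global bounds on $D^2H$ and $H_{pp}^{-1}$. He proves a twist property of the Hamiltonian flow, inverts it, and constructs a $C^2$ generating function whose Hessian in each endpoint is of order $1/t$. This function is then identified with the minimal action.

Cannarsa and Cheng [CC] treat more general Tonelli Lagrangians. They use the Hamiltonian system to estimate the distance between two minimizers, and then estimate second differences of the action term by term.

Cheng, Hu and Wang [CHW, Main Results 1 and 2] carried the second approach over to the contact case. Their proof has four separate first-variation computations, two comparison lemmas for semiconcavity, two stability lemmas for minimizers, and a final term-by-term convexity estimate. The sequel [CCS] builds on these results in a time-dependent setting, which we do not treat.

### Results

Write $D^+$ for the superdifferential.

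**Theorem 1.** *Let $\xi$ be a minimizer for $P=(t,x,y,u)$. Put $p=L_v(\xi,\dot\xi,u_\xi)$ and $m=\exp\int_0^tL_u(\xi,\dot\xi,u_\xi)\,ds$. Then*
$$\big(-H(y,p(t),u_\xi(t)),\ -m\,p(0),\ p(t),\ m-1\big)\in D^+h(P).\tag{1}$$
*Moreover, $p(s)\in D_y^+h(s,x,\xi(s),u)$ for $0<s\le t$, and $e^{-\int_0^sL_u}H(\xi(s),p(s),u_\xi(s))$ is constant in $s$.*

Each component of (1) therefore lies in the corresponding partial superdifferential, and equals the partial derivative whenever that exists. This is Main Result 1 of [CHW].

Now fix $T,\lambda,\delta>0$ and a bounded convex set $X\subset\mathbb R^n$. Define the convex set
$$\Omega_T=\{(t,x,y,u):\ 0<t\le T,\ x\in X,\ |y-x|\le\lambda t,\ |u|\le\delta\}$$
and the functions
$$h_0=\frac{|y-x|^2}{2t},\qquad q=\frac{t^2+|x|^2+u^2}{2}.$$
Constants depend only on $L,T,\lambda,\delta,X$. The positive constants $c,C$ may change from line to line.

**Theorem 2.** *There are $c,C>0$ and $t_0\in(0,T]$ such that:*

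- *(i) $h-Ch_0-Cq$ is concave on $\Omega_T$.*
- *(ii) $h-ch_0+Cq$ is convex on $\Omega_{t_0}$, and each point of $\Omega_{t_0}$ has a unique minimizer.*

The next corollary contains the five assertions of Main Result 2 of [CHW]. For $Q=(\tau,z,w,k)$, write $\Delta f=f(P+Q)+f(P-Q)-2f(P)$.

**Corollary 3.** *There are $c,C,B,t_1>0$ such that the following hold whenever $P=(t,x,y,u)\in\Omega_T$, $|\tau|\le t/2$, $|z|,|w|\le\lambda t$ and $|k|\le\delta$.*

- *(a) Semiconcavity: $\Delta h\le \frac Ct(\tau^2+|z|^2+|w|^2)+Ck^2$.*
- *(b) Semiconvexity: $h$ is semiconvex on $\Omega_{t_1}$, and $\Delta h\ge-C(\tau^2+|z|^2+k^2)$ if $t\le t_1$.*
- *(c) Uniform convexity in each endpoint: if $t\le t_1$, then $\Delta h\ge\frac ct|w|^2$ for $Q=(0,0,w,0)$, and $\Delta h\ge\frac ct|z|^2$ for $Q=(0,z,0,0)$.*
- *(d) Uniform convexity in time: let $Q=(\tau,0,0,0)$, let $\xi_\pm$ be minimizers for $P\pm Q$, and put $\sigma=\inf|\dot\xi_+|^2+\inf|\dot\xi_-|^2$. If $\sigma\ge Bt$, then $\Delta h\ge\frac{c\sigma}{t}\tau^2$.*
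- *(e) Regularity: on an open neighbourhood of $\Omega_{t_1}$, the function $h$ is locally $C^{1,1}$, the minimizer is unique, and $Dh$ is the vector in (1).*

### What is new

The main contribution is the proof, which derives all the second-order statements from a single estimate, Lemma 5. The conclusions also improve on [CHW] in three ways.

1. The semiconvexity constant is bounded as $t\to0$. In [CHW] it is $C/t$.
2. Semiconvexity and $C^{1,1}$ regularity hold jointly in all four variables, including $x$.
3. For convexity in time, [CHW] assumes $t\le1$ and $\sigma\ge C_1$, where $C_1$ is a sufficiently large constant produced by a short-time argument. Part (d) gives that statement with $C_1=B$, although so large a threshold may exclude all minimizers. It also gives the conclusion for *every* $C_1>0$, as soon as $t\le C_1/B$.

Section 6 shows that the order $t$ of the threshold in (d) is optimal. It also shows that the constants must depend on the region containing $x$. In [CHW] they do so through the compact set $\mathbf K_{\lambda,\delta}$.

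Several ingredients are known. The integrating factor and the energy argument for the speed bound are as in [CCWY, CCJWY]. Rescaling time and averaging minimizers appear in [CC, CHW]. That a jointly convex problem has a convex value function is a basic principle of convex analysis; see [RW] for its use in Hamilton–Jacobi theory. Our point is that, after a quadratic correction, this principle applies to the Herglotz action on *all* short curves of bounded speed. One therefore never needs to know how close two minimizers are.

## 2. Two derivatives of the action

Parametrize curves by $r\in[0,1]$, setting $\gamma(r)=\xi(tr)$. A prime denotes $d/dr$. For a triple $A=(t,\gamma,u)$ with $t>0$ and $\gamma\in C^1([0,1],\mathbb R^n)$, define $v$, $U$ and $J$ by
$$v=\gamma'/t,\qquad U'=tL(\gamma,v,U),\qquad U(0)=u,\qquad J(A)=U(1)-u.\tag{2}$$
By (L3), $U$ exists on all of $[0,1]$. The map $\pi(A)=(t,\gamma(0),\gamma(1),u)$ is linear, and (T) gives
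$$h(P)=\min\{J(A):\pi(A)=P\}.$$

Below, $L$ and its derivatives are evaluated at $(\gamma,v,U)$. Put
$$E=L_v\cdot v-L,\qquad \mu(r)=\exp\Big(t\int_r^1L_u\Big).$$
Then $E=H(\gamma,L_v,U)$, $\mu'=-tL_u\mu$, $\mu(1)=1$, and $e^{-Kt}\le\mu\le e^{Kt}$.

Let $A$ move along a straight line $A+\varepsilon(\tau,\eta,k)$, with $\eta\in C^1$, and write $\partial=d/d\varepsilon$. By the theorem on dependence of ODEs on parameters, $U$ is $C^2$ in $\varepsilon$ and we may differentiate (2) twice. Since $tv=\gamma'$ is affine in $\varepsilon$,
$$t\,\partial v=\eta'-\tau v=:\omega,\qquad t\,\partial^2v+2\tau\,\partial v=0.\tag{3}$$
Put $Z=\partial(\gamma,v,U)=(\eta,\omega/t,\partial U)$. Differentiating (2) gives
$$(\partial U)'=tL_u\,\partial U+\tau L+tL_x\cdot\eta+L_v\cdot\omega,\qquad \partial U(0)=k,\tag{4}$$
and
$$(\partial^2U)'=tL_u\,\partial^2U+tD^2L[Z,Z]+2\tau(L_x\cdot\eta+L_u\,\partial U),\qquad\partial^2U(0)=0.$$
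In the second equation the term $L_v\cdot(t\,\partial^2v+2\tau\,\partial v)$ has dropped out by (3). Multiplying by $\mu$ and integrating, we obtain
$$\partial J=(\mu(0)-1)k+\int_0^1\mu\,\big(tL_x\cdot\eta+L_v\cdot\eta'-\tau E\big)\,dr,\tag{5}$$
$$\partial^2J=\int_0^1\mu\,\Big(tD^2L[Z,Z]+2\tau(L_x\cdot\eta+L_u\,\partial U)\Big)\,dr.\tag{6}$$

**Proof of Theorem 1.** Let $A$ correspond to the minimizer $\xi$, so that $\gamma\in C^2$. Then (5) vanishes whenever $\tau=k=0$ and $\eta(0)=\eta(1)=0$. This gives the Herglotz equation
$$(\mu L_v)'=t\mu L_x.\tag{7}$$
By (2), $(\mu L)'=\mu(tL_x\cdot v+L_v\cdot v')$. By (7), this equals $(\mu L_v\cdot v)'$. Hence
$$\mu E\ \text{ is constant},\tag{8}$$
which is the stated conservation law. By (7) and (8), formula (5) becomes
$$\partial J=-E(1)\,\tau-m\,p(0)\cdot\eta(0)+p(t)\cdot\eta(1)+(m-1)k.$$

Near $Q=0$, the $C^1$ function
$$Q=(\tau,z,w,k)\longmapsto J\big(t+\tau,\ \gamma+(1-r)z+rw,\ u+k\big)$$
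is at least $h(P+Q)$, with equality at $Q=0$. Its gradient at $0$ is the vector in (1). This proves (1).

Finally, $\xi|_{[0,s]}$ is itself a minimizer. Otherwise we could replace it by a better curve. Solutions of a scalar Lipschitz ODE cannot meet, so the strict gain at time $s$ would persist until time $t$, a contradiction. Applying (1) to $\xi|_{[0,s]}$ gives the assertion about $p(s)$. ∎

## 3. The speed bound

The following bound is known [CCJWY] and is quoted in [CHW]. We include a proof for completeness.

**Lemma 4.** *There is $R_0$ such that $|v|\le R_0$ along every minimizer for a point of $\Omega_T$.*

*Proof.* By (L1)–(L3), uniformly in $x$ and for bounded $u$, the function $L$ is bounded below, bounded on bounded sets of velocities, and superlinear in $v$.

Along the straight segment from $x$ to $y$ we have $|v|\le\lambda$. Gronwall's inequality bounds $U$ there, and hence $L$. Thus $h\le Ct$.

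Now consider a minimizer. From $U'\ge-T(c_0+K|U|)$ we get $(\operatorname{arsinh}U)'\ge-C$. Since $U(0)\ge-\delta$ and $U(1)\le\delta+CT$, it follows that $|U|\le C$. Also $\int_0^1L\,dr=h/t\le C$. So at some point $r_0$ we have $L\le C$, and therefore $|v(r_0)|\le C$.

Freeze the arguments $\gamma,U$ of $L$. Convexity in $v$ gives, for $\theta>0$,
$$L(\theta v)\ge L(v)+(\theta-1)L_v\cdot v=\theta L(v)+(\theta-1)E.$$
Taking $\theta=2$ at $r_0$ gives $E(r_0)\le C$. By (8), $E\le C$ everywhere. Wherever $|v|\ge1$, taking $\theta=1/|v|$ now gives $L(v)/|v|\le C$. Superlinearity bounds $|v|$. ∎

## 4. Proof of Theorem 2

Put $R=R_0+2\lambda$ and
$$\mathcal A=\{(t,\gamma,u):\ 0<t\le T,\ \gamma(0)\in X,\ |\gamma'|\le Rt,\ |u|\le\delta\}.$$
This set is convex. By Lemma 4 it contains every minimizer for every point of $\Omega_T$.

On $\mathcal A$, Gronwall's inequality keeps $(\gamma,v,U)$ in a fixed compact set. Hence $L$, $DL$ and $D^2L$ are bounded, and $\mu L_{vv}\ge aI$ for some $a>0$.

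Write $\|\cdot\|$ for the norm of $L^2(0,1)$, and put $\rho^2=\tau^2+|\eta(0)|^2+k^2$.

**Lemma 5.** *There is $M>0$ such that, at every point of $\mathcal A$ and in every direction $(\tau,\eta,k)$,*
$$\Big(\frac at-M\Big)\|\omega\|^2-M\rho^2\ \le\ \partial^2J\ \le\ \frac Mt\|\omega\|^2+M\rho^2.$$

*Proof.* Let $N=\|\omega\|+\rho$. Since $\eta'=\omega+\tau v$, we have $\sup|\eta|\le CN$. The linear equation (4) then gives $\sup|\partial U|\le CN$.

Thus the first and third components of $Z=(\eta,\omega/t,\partial U)$ are $O(N)$. The integrand in (6) is therefore $\mu L_{vv}[\omega,\omega]/t+O(N|\omega|+N^2)$, and so
$$\Big|\,\partial^2J-\frac1t\int_0^1\mu L_{vv}[\omega,\omega]\,dr\,\Big|\le CN^2\le2C(\|\omega\|^2+\rho^2).$$
Since $aI\le\mu L_{vv}\le CI$ and $t\le T$, the lemma follows. ∎

Regard $h_0$ and $q$ as functions on $\mathcal A$ through $\pi$. Let a bar denote the mean over $[0,1]$. Then $\bar v=(y-x)/t$ and $h_0=t|\bar v|^2/2$. Differentiating twice and using the mean of (3), we find
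$$\partial^2q=\rho^2,\qquad\partial^2h_0=\frac{|\bar\omega|^2}{t}\le\frac{\|\omega\|^2}{t},\tag{9}$$
with equality when $\omega$ does not depend on $r$.

**Proof of (ii).** Put $c=a/2$ and $t_0=\min\{T,a/(2M)\}$. By Lemma 5 and (9), the functional $G=J-ch_0+Mq$ is convex on $\mathcal A\cap\{t\le t_0\}$.

Let $g=h-ch_0+Mq$. Take minimizers $A_0,A_1$ for $P_0,P_1\in\Omega_{t_0}$. For $\theta\in[0,1]$, linearity of $\pi$ gives
$$g\big((1-\theta)P_0+\theta P_1\big)\le G\big((1-\theta)A_0+\theta A_1\big)\le(1-\theta)g(P_0)+\theta g(P_1).$$
So $g$ is convex.

Suppose that $P_0=P_1$ but $A_0\ne A_1$. Along the segment from $A_0$ to $A_1$ we have $\rho=0$ and $\omega=\eta'\not\equiv0$. By Lemma 5, $J$ is strictly convex on this segment, which contradicts minimality. ∎

**Proof of (i).** Let $P+\varepsilon Q$ be a segment in $\Omega_T$ through $P$, with $Q=(\tau,z,w,k)$. Let $A=(t,\gamma,u)$ be a minimizer for $P$. We lift the segment so that equality holds in (9). Set
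$$V=w-z-\tau\,\frac{y-x}{t},\qquad\eta(r)=z+\frac\tau t\big(\gamma(r)-x\big)+rV,\tag{10}$$
and $A_\varepsilon=A+\varepsilon(\tau,\eta,k)$. Since $\eta(0)=z$ and $\eta(1)=w$, we have $\pi(A_\varepsilon)=P+\varepsilon Q$.

Since $\eta'=\tau v+V$, the values of $v$ and $\omega$ at $A_\varepsilon$ are
$$v_\varepsilon=v+\frac{\varepsilon V}{t+\varepsilon\tau},\qquad\omega_\varepsilon=\frac{tV}{t+\varepsilon\tau}.$$
The difference $v_\varepsilon-v$ does not depend on $r$. It therefore equals $\bar v_\varepsilon-\bar v$, whose norm is at most $2\lambda$. Hence $A_\varepsilon\in\mathcal A$.

As $\omega_\varepsilon$ does not depend on $r$ either, Lemma 5 and (9) show that $\varepsilon\mapsto(J-Mh_0-Mq)(A_\varepsilon)$ is concave. This function lies above $(h-Mh_0-Mq)(P+\varepsilon Q)$ and agrees with it at $\varepsilon=0$. So the value of $h-Mh_0-Mq$ at $P$ is at least the corresponding convex combination of its values at the ends of the segment. ∎

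## 5. Proof of Corollary 3

Apply Theorem 2 and Lemma 4 with $(T,\lambda,\delta)$ replaced by $(3T/2,6\lambda,2\delta)$, and with $X$ replaced by its open $(\lambda T+1)$-neighbourhood. The enlarged domain contains $P\pm Q$. Put $t_1=t_0/2$.

Let $\bar v=(y-x)/t$, and let $V$ be as in (10). The displacement at $P\pm Q$ is $(t\pm\tau)\bar v\pm V$. Expanding the squares gives
$$\Delta h_0=\frac{t|V|^2}{t^2-\tau^2},\qquad\Delta q=\tau^2+|z|^2+k^2.$$
Since $|\tau|\le t/2$, Theorem 2 yields
$$\Delta h\le\frac Ct|V|^2+C(\tau^2+|z|^2+k^2)\qquad(t\le T),\tag{11}$$
$$\Delta h\ge\frac ct|V|^2-C(\tau^2+|z|^2+k^2)\qquad(t\le t_1).\tag{12}$$

**(a)** Use (11) and $|V|\le|w|+|z|+\lambda|\tau|$.

**(b)** The inequality follows from (12). Since $h_0$ is convex, Theorem 2(ii) shows that $h+Cq$ is convex.

**(c)** Use (12) with $V=w$ or $V=-z$. In the second case, decrease $t_1$ so that $C\le c/(2t_1)$.

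**(d)** By Lemma 4, $\sigma\le2R_0^2$. Take $B\ge2R_0^2/t_1$, so that $\sigma\ge Bt$ forces $t\le t_1$.

Expanding (7), every minimizer satisfies
$$L_{vv}\,v'=t\,(L_x+L_uL_v-L_{vx}v-L_{vu}L).$$
Its velocity therefore differs from its mean velocity by at most $C$ times its duration. The mean velocities of $\xi_\pm$ are $(y-x)/(t\pm\tau)$, of norm at most $2|\bar v|$. Hence $\sigma\le16|\bar v|^2+Ct^2$.

Now (12), with $V=-\tau\bar v$, gives
$$\Delta h\ge\Big(\frac{c|\bar v|^2}{t}-C\Big)\tau^2\ge\Big(\frac{c\sigma}{16t}-C'\Big)\tau^2\ge\frac{c\sigma}{32t}\,\tau^2,$$
provided we also take $B\ge32C'/c$.

**(e)** The interior of the enlarged $\Omega_{t_0}$ contains the original $\Omega_{t_1}$. On this interior $h_0$ and $q$ are smooth. By Theorem 2, $h$ is locally semiconcave and locally semiconvex there, and minimizers are unique. By (S), $h$ is locally $C^{1,1}$, and Theorem 1 identifies its gradient. ∎

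## 6. Sharpness

These examples are not needed for the proofs. They explain the form of the statements.

**Dependence on $X$.** Boundedness of $X$ was used only to bound $DL$, $D^2L$ and $L_{vv}^{-1}$ for bounded $(v,u)$. If these bounds are uniform in $x$, as assumed in [CC], the same proof works with $X=\mathbb R^n$.

Under (L1)–(L3) alone, no single $t_1$ works for all $x$. Take $n=1$ and $L=v^2/2+W(x)$, where $W$ is smooth, $|W|\le1$, and
$$W(x)=\cos\big(j(x-3j)\big)\quad\text{for }|x-3j|\le1,\quad j=1,2,\dots$$
Fix $t\le1/2$ and $j>\pi/t$, and let $\xi$ be a minimizer from $3j$ to $3j$. Comparison with the constant curve gives $\int_0^t\dot\xi^2\le4t$, so $|\xi-3j|\le2t\le1$.

The constant curve has negative second variation in the direction $\sin(\pi s/t)$, so $\xi$ is not constant. Since $3j$ is an equilibrium, $\dot\xi(t)\ne0$. The reflection of $\xi$ about $3j$ is also a minimizer. By Theorem 1, both $\dot\xi(t)$ and $-\dot\xi(t)$ lie in $D_y^+h$. Thus $h(t,3j,\cdot,u)$ is neither differentiable at $3j$ nor semiconvex near it.

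**The threshold in (d).** For $L=|v|^2/2-u+b$, the minimizer has velocity $(y-x)e^{-s}/(1-e^{-t})$, and
$$h=(b-u)(1-e^{-t})+\frac{|y-x|^2}{2(e^t-1)},\qquad h_{tt}=-(b-u)e^{-t}+\frac{|y-x|^2e^t(e^t+1)}{2(e^t-1)^3}.$$

Take $b=1$ and $u=0$, and evaluate at points with $|y-x|^2=t^3/2$. As $t\to0$ we have $h_{tt}\to-1/2$, while $\sigma\sim t$ for $\tau=o(t)$. So the threshold $Bt$ cannot be replaced by one of smaller order.

For given $\lambda,\delta$ and large $b$, we have $h_{tt}<0$ at every point of $\Omega_1$ with $t=1$. So in general no attainable speed condition gives convexity at times of order one.

## References

- **[B]** P. Bernard, *The Lax–Oleinik semi-group: a Hamiltonian point of view*, Proc. Roy. Soc. Edinburgh Sect. A 142 (2012). arXiv:1203.3569.
- **[CC]** P. Cannarsa, W. Cheng, *Generalized characteristics and Lax–Oleinik operators: global theory*, Calc. Var. Partial Differential Equations 56 (2017). arXiv:1605.07581.
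- **[CCJWY]** P. Cannarsa, W. Cheng, L. Jin, K. Wang, J. Yan, *Herglotz' variational principle and Lax–Oleinik evolution*, J. Math. Pures Appl. 141 (2020). arXiv:1907.05769.
- **[CCS]** Q. Cai, W. Cheng, T. Shi, *Generalized Hamiltonian gradient flow of contact type II: singularities, cut locus, and controllability*, arXiv:2611.01911 (2026).
- **[CCWY]** P. Cannarsa, W. Cheng, K. Wang, J. Yan, *Herglotz' generalized variational principle and contact type Hamilton–Jacobi equations*, in Trends in Control Theory and Partial Differential Equations, Springer, 2019. arXiv:1804.03411.
- **[CHW]** W. Cheng, S. Hu, K. Wang, *Generalized Hamiltonian gradient flow of contact type I: regularity of the fundamental solutions*, arXiv:2608.16846 (2026).
- **[CS]** P. Cannarsa, C. Sinestrari, *Semiconcave Functions, Hamilton–Jacobi Equations, and Optimal Control*, Birkhäuser, 2004.
- **[RW]** R. T. Rockafellar, P. R. Wolenski, *Convexity in Hamilton–Jacobi theory I, II*, SIAM J. Control Optim. 39 (2000), 1323–1372.
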